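\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\wt{\widetilde}
\def\ol{\overline}
\def\la{\langle}
\def\ra{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{loewy}{Loewy's theorem}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Determination of a diffraction grating}}
\centerline{\textbf{by its specular reflection at a single frequency}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}\\
We consider the Helmholtz equation above a periodic surface $y=f(x)$, $x\in\R^d$, with the Dirichlet or the Neumann boundary condition. Suppose that the specular reflection coefficient is known at one wave number $k>0$, for a set of incident directions of positive measure. We prove that it determines the boundary condition, and that it determines the profile up to the substitutions
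$$
f(x)\mapsto f(\pm x+a),\qquad a\in\R^d .
$$
These substitutions do not change the coefficient. The periods are not assumed to be known and may be arbitrarily small compared with the wavelength. No evanescent waves are measured, and the profile need not be small, analytic or continuous.

\bigskip
\noindent\textbf{Keywords}: diffraction gratings, inverse scattering, far-field data, threshold singularities, principal minors.

\section*{Introduction}

The subject of this paper is inverse scattering by periodic surfaces. We ask how much of a surface can be recovered from the waves that reach a distant observer.

\subsection{Problem setup. Main result}
Let $d\ge1$, and let $f:\R^d\to\R$ be bounded, periodic and continuous almost everywhere. Fix $k>0$. A plane wave with horizontal wave vector $\xi\in\R^d$, $|\xi|<k$, falls on the surface $y=f(x)$ from above. The total field $U$ satisfies
$$
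\Delta U+k^2U=0,\qquad y>f(x),
$$
with the Dirichlet or the Neumann condition on the surface. In the Neumann case the regions above and below the surface are assumed to be Lipschitz domains; vertical walls are allowed. The function $e^{-i\la\xi,x\ra}U$ is periodic in $x$, and for $y>\sup f$
\begin{equation}\label{ray}
U(x,y)=e^{i\la\xi,x\ra+\kappa_0y}+\sum_nR_n(\xi)\,e^{i\la\xi+n,x\ra-\kappa_ny}.
\end{equation}
Here $n$ runs over the dual lattice, and
\begin{equation}\label{phys}
\kappa_n=\begin{cases}\sqrt{|\xi+n|^2-k^2},&\hbox{if }|\xi+n|>k\quad\hbox{(evanescent orders)},\\
-i\sqrt{k^2-|\xi+n|^2},&\hbox{if }|\xi+n|<k\quad\hbox{(propagating orders)}.\end{cases}
\end{equation}
This problem has a unique solution for almost every $\xi$; see Proposition \ref{p:cont}. For $d=1$ the two boundary conditions describe the two polarizations of light on a perfectly conducting grating. For $d=2$ they describe sound-soft and sound-hard doubly periodic surfaces.

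Only the finitely many propagating orders can be observed far from the surface. If all non-zero vectors of the dual lattice have length at least $2k$, the only such order is $n=0$, for every incident direction. The far field then reduces to one scalar function, the \emph{specular reflection coefficient} $R_0(\xi)$.

The \emph{main result} of the paper is Theorem \ref{t:main}. Take any $k>0$ and any two gratings with profiles $f$ and $\wt f$, whose periods may differ. Then $R_0(\xi)=\wt R_0(\xi)$ on a set of positive measure if and only if the boundary conditions coincide and
\begin{equation}\label{main}
\wt f(x)=f(\pm x+a)\quad\hbox{almost everywhere}
\end{equation}
for some $a\in\R^d$ and one choice of the sign. If sufficiently many other orders propagate, their amplitudes remove the remaining ambiguity (Theorem \ref{t:all}).

\subsection{Threshold approximations for non-analytic operator families}
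Our interest in threshold singularities comes from the work of Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ} on homogenization of periodic L\'evy-type operators of order $\alpha\in(0,2)$; see also its sequel \cite{PSSZ2}. The Floquet--Bloch fibres of these operators are not analytic in the quasi-momentum $\xi$. In \cite[Section 3]{PSSZ} analytic perturbation theory is replaced by iteration of the resolvent identity. This isolates, at the threshold $\xi=0$, a singular term of rank one proportional to $|\xi|^\alpha$. Its coefficient is a characteristic of the medium, namely the effective coefficient.

Singular terms of rank one also occur in our problem, and we read the medium off them. The radiation condition \eqref{ray} is expressed by the nonlocal operator $((D+\xi)^2-k^2)^{1/2}$. For $k=0$ it is, up to a factor, the model fibre operator of \cite{PSSZ} with $\alpha=1$. For $k>0$ it has a singular term of rank one on each of the spheres $|\xi+n|=k$. These are the thresholds at which Rayleigh anomalies occur. One threshold gives a single characteristic of the grating, but all of them together determine it.

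\subsection{Existing uniqueness results for gratings}
Numerical reconstruction of gratings from far-field data goes back at least to Roger and Maystre \cite{RM}, and optical scatterometry is based on such data. The general uniqueness theorems known to us use instead the \emph{near field}, that is, the values of $U$ on a horizontal line or plane. Knowing these values amounts to knowing all the coefficients $R_n$, including the infinitely many evanescent ones.

Kirsch \cite{K} proved that the near fields of all quasi-periodic incident waves determine a smooth Dirichlet profile. One plane wave suffices in an absorbing medium, by Bao \cite{B} and Ammari \cite{A}. Hettlich and Kirsch \cite{HK} used finitely many frequencies and an a priori bound on the height. Polygonal and polyhedral profiles were treated in \cite{EY,BZZ}. The closest result is that of Xu, Hu, Zhang and Zhang \cite{XHZZ}: for $d=1$, the near fields of infinitely many plane waves of one frequency determine a periodic Dirichlet curve.

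There are related theorems for waveguides, where the frequency varies. Isozaki, Kurylev and Lassas \cite{IKL} recover the evanescent amplitudes by analytic continuation from high energies, at which the corresponding modes propagate. Christiansen \cite{C} showed that two entries of the scattering matrix determine an analytic strictly convex obstacle in a strip.

To our knowledge, it has been open whether a general grating is determined by its far field at a fixed frequency, even when all propagating orders are given for all directions. Direct continuation does not answer this question, because an order $n$ with $|n|\ge2k$ propagates for no incident direction.

\subsection{Methods}
The diffraction problem is governed by a family $A$ of Fredholm operators. Let $G_{mn}$ be the matrix elements of $A^{-1}$ between the orders $m$ and $n$; then $R_0=2\kappa_0G_{00}-1$. Near a point lying on the $l$-th threshold only, we have $A=A^\circ(\xi)+\kappa_lP_l$, where $A^\circ$ is analytic and $P_l$ has rank one. If $A^\circ$ is invertible, the iterated resolvent identity gives, as in \cite{PSSZ},
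$$
G_{00}=G^\circ_{00}-\kappa_l\,G^\circ_{0l}G^\circ_{l0}+O(|\kappa_l|^2).
$$
Thus the singularity of $R_0$ contains the coupling to the order $l$, even if this order is never observed.

The proof has three steps. First, we put the threshold expansion in closed form and continue $R_0$ around all the thresholds. This yields all principal minors of the infinite scattering matrix $S$, evanescent orders included. The formula that connects different branches is a version of the Le Couteur--Newton relations of multichannel scattering \cite{LC,N}.

Second, we show that $S$ has no non-trivial off-diagonal blocks of rank zero or one. By a theorem of Loewy \cite{L}, the principal minors then determine $S$ up to transposition and conjugation by a Fourier multiplier.

Third, we show that such a multiplier can intertwine two scattering matrices only if the profiles are translates of each other. The last two steps rest on a coercivity estimate of the kind used in the factorization method \cite{AK}. They also use an argument on the singularities of multipliers, modelled on Hadamard's multiplication theorem. Loewy's theorem is the only result used without proof that is not textbook material.

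\subsection{Structure of the paper}
Section 1 defines the operator family and the scattering matrix. Section 2 contains the coercivity estimate and the lemma on multipliers. Continuation around the thresholds is carried out in Section 3. In Section 4 the scattering matrix is recovered from $R_0$, and in Section 5 the grating is recovered from the scattering matrix.

\subsection{Notation}
We write $\la\cdot,\cdot\ra$ for the bilinear scalar product in $\C^d$, and $D=-i\nabla_x$. For sequences, $(h,h')=\sum_nh_n\ol{h'_n}$, the product $gh$ is taken termwise, and $\delta_n$ are the standard basis vectors. The indicator of a set $J$ is $\mathbf 1_J$. For a matrix $S$, the block with rows in $J$ and columns in $L$ is $S_{JL}$, and the transpose is $S^t$. Objects related to a second grating carry a tilde.

\section{Diffraction gratings: the operator family and the scattering matrix}

\subsection{Gratings}
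A \emph{profile} is a bounded function $f:\R^d\to\R$ that is continuous almost everywhere and periodic with respect to some lattice of rank $d$. Profiles that agree almost everywhere are identified. Adding a constant $c$ to $f$ multiplies $R_n$ by $e^{(\kappa_0+\kappa_n)c}$. We may therefore assume that all profiles under consideration satisfy $-b+1<f<-1$ with a common $b$.

The periods of $f$ form a closed subgroup $\mathcal P\subset\R^d$. The quotient $\T=\R^d/\mathcal P$ is a flat torus of dimension at most $d$, and we give it measure one. Its characters are $e^{i\la n,x\ra}$, $n\in\cL$, where $\cL$ is a discrete subgroup of $\R^d$. Only the orders $n\in\cL$ occur in \eqref{ray}. The group $\cL$ is infinite unless $f$ is constant.

Let $f^*$ and $f_*$ be the essential upper and lower limits of $f$. They are functions on $\T$, upper and lower semicontinuous respectively, and both equal $f$ almost everywhere. If $a$ is not a period, then $f(\cdot-a)-f$ is a non-zero function with mean zero. Hence
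\begin{equation}\label{noper}
\hbox{for every }a\in\T\setminus\{0\}\hbox{ there is }x_0\in\T\hbox{ such that }f^*(x_0-a)<f_*(x_0).
\end{equation}
Put
$$
Z=\T\times(-b,0),\qquad \Omega^+=\{(x,y)\in Z:y>f^*(x)\},\qquad \Omega^-=\{(x,y)\in Z:y<f_*(x)\}.
$$
The sets $\Omega^\pm$ are open and connected, and they cover $Z$ up to a null set. The set $\Omega^+$ contains the layer $-1<y<0$, and $\Omega^-$ contains the layer $-b<y<-b+1$. In these layers $v_n(y)$ denotes the $n$-th Fourier coefficient of $v(\cdot,y)$.

A \emph{grating} is a profile together with one of the following two spaces. In the Dirichlet case,
$$
\cH=\{v|_{\Omega^+}:\ v\in H^1(Z),\ v=0\hbox{ in }\Omega^-\}.
$$
In the Neumann case, $\cH=H^1(\Omega^+)$, and $\Omega^\pm$ are required to be Lipschitz domains. In both cases there is a bounded extension operator $E:\cH\to H^1(Z)$. In the Dirichlet case we take the extension by zero.

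\subsection{Operator family $A(p)$}
Let $I=\cL$ when one grating is considered, and $I=\cL\cup\wt\cL$ when there are two. The quadrics $\la\xi+n,\xi+n\ra=k^2$, $n\in I$, form a locally finite family in $\C^d$. Their complement $\mathcal U$ is therefore open and connected.

Let $\cM$ be the set of pairs $p=(\xi,(\kappa_n)_{n\in I})$ such that
$$
\xi\in\mathcal U,\qquad \kappa_n^2=\la\xi+n,\xi+n\ra-k^2,\qquad \re\kappa_n>0\ \hbox{ for all but finitely many }n.
$$
It is an unramified covering of $\mathcal U$, and thus a complex manifold. For a finite set $L\subset I$, let $\sigma_L:\cM\to\cM$ change the signs of $\kappa_l$, $l\in L$. We abbreviate $\sigma_{\{l\}}$ to $\sigma_l$. These maps act transitively on each fibre. A point $p$ is called \emph{real} if $\xi\in\R^d$, and \emph{physical} if in addition \eqref{phys} holds. We do not require $|\xi|<k$ here.

For $p\in\cM$ define bounded forms on $H^1(\Omega^\pm)$ by
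\begin{equation}\label{form}
q^\pm[v,\phi]=\int_{\Omega^\pm}\Bigl(\bigl\la(D+\xi)v,\ol{(D+\ol\xi)\phi}\bigr\ra+\partial_yv\,\ol{\partial_y\phi}-k^2v\ol\phi\Bigr)dx\,dy+\sum_{n\in\cL}\kappa_nv_n(y^\pm)\ol{\phi_n(y^\pm)},
\end{equation}
where $y^+=0$ and $y^-=-b$. Only finitely many terms of the sum can have negative real part when $\phi=v$. The one-dimensional trace inequality absorbs them, so that
\begin{equation}\label{gar}
\re q^\pm[v,v]\ge\tfrac12\|v\|^2_{H^1(\Omega^\pm)}-C(p)\|v\|^2_{L_2(\Omega^\pm)}.
\end{equation}
Let $A(p)$ be the operator from $\cH$ to its antidual that is defined by $q^+$. It depends holomorphically on $p$. By \eqref{gar} and the compactness of the embedding $\cH\subset L_2(\Omega^+)$, it is a Fredholm operator of index zero. We call $p$ \emph{regular} if $A(p)$ is invertible.

Put $\ell_nv=v_n(0)$ and $P_n=\ell_n^*\ell_n$. The operators $P_n$ have rank one, and
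\begin{equation}\label{diff}
A(\sigma_Lp)=A(p)-2\sum_{l\in L\cap\cL}\kappa_lP_l.
\end{equation}

\begin{lemma}\label{l:exist}
Every grating has a real regular point.
\end{lemma}

\begin{proof}
Fix a physical point. Among its images under the maps $\sigma_L$, where $L$ consists of evanescent orders, choose $p$ with the least $\dim\Ker A(p)$. Suppose that $0\ne u\in\Ker A(p)$.

The imaginary part of the equality $q^+[u,u]=0$ shows that $\ell_nu=0$ for all propagating orders. Consequently $q^+[\phi,u]=\ol{q^+[u,\phi]}=0$ for all $\phi\in\cH$. In the upper layer we have $u_n(y)=(\ell_nu)e^{-\kappa_ny}$. Since $u$ is real analytic in the connected set $\Omega^+$, there is an evanescent order $l$ with $\ell_lu\ne0$.

Let $u'\in\Ker A(\sigma_lp)$. Testing the equation for $u'$ against $u$ and using \eqref{diff}, we get $\ell_lu'=0$. Hence $\Ker A(\sigma_lp)\subset\Ker A(p)\cap\Ker\ell_l$. The last space does not contain $u$, which contradicts the choice of $p$.
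\end{proof}

\subsection{The scattering matrix}
At a regular point $p$ define the \emph{scattering matrix} $S=S(p)$ by
$$
S_{mn}=\ell_mA(p)^{-1}\ell_n^*-\frac{\delta_{mn}}{2\kappa_n},\qquad m,n\in\cL.
$$
Its entries are holomorphic on the set of regular points. At the physical point over $\xi$ we also write $S(\xi)$.

Let $e_n(x,y)=e^{i\la n,x\ra+\kappa_ny}$. For a finitely supported sequence $h$ on $\cL$, define the incident, total and scattered fields by
$$
w_h=\sum_n\frac{h_n}{2\kappa_n}e_n,\qquad u_h=A(p)^{-1}\sum_nh_n\ell_n^*,\qquad v_h=u_h-w_h\ \hbox{ in }\Omega^+.
$$
The function $w_h$ solves the elliptic equation
\begin{equation}\label{helm}
\bigl((D+\xi)^2-\partial_y^2-k^2\bigr)w=0.
\end{equation}
Integration by parts in $y$ gives
\begin{equation}\label{free}
q^+[w_h,\phi]+q^-[w_h,\phi]=\sum_nh_n\ol{\ell_n\phi},\qquad\phi\in H^1(Z).
\end{equation}
Therefore
\begin{equation}\label{scat}
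q^+[v_h,\phi]=q^-[w_h,E\phi]\quad(\phi\in\cH),\qquad \ell_mv_h=(Sh)_m.
\end{equation}
In the upper layer the $m$-th Fourier coefficient of $v_h$ equals $(Sh)_me^{-\kappa_my}$. At a physical point, the equation for $u_h$ with $h=2\kappa_0\delta_0$ is thus the usual weak formulation of the diffraction problem for $e^{-i\la\xi,x\ra}U$, and
\begin{equation}\label{RS}
R_n(\xi)=2\kappa_0S_{n0}(\xi).
\end{equation}

\begin{lemma}\label{l:sym}
Suppose that the physical point $p$ over $\xi$ is regular. Then all the matrices below are defined, and the following statements hold.

{\rm(i)} $S_{mn}(\xi+l)=S_{m+l,n+l}(\xi)$ for $l\in\cL$.

{\rm(ii)} $S(\sigma_Kp)=S(p)^*$, where $K$ is the set of propagating orders.

{\rm(iii)} The scattering matrix of the profile $f(x-a)$ has the entries $e^{-i\la m-n,a\ra}S_{mn}(\xi)$. That of the profile $f(-x)$ is $S(\xi)^t$.
\end{lemma}

\begin{proof}
Multiplication by $e^{i\la l,x\ra}$ preserves $\cH$ and transforms the form over $\xi+l$ into the form over $\xi$. This gives (i). The map $\sigma_K$ replaces every $\kappa_n$ by $\ol{\kappa_n}$, so $A(\sigma_Kp)=A(p)^*$, and (ii) follows.

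The first part of (iii) is a change of variables. For the second, put $\mathcal Jv(x,y)=\ol{v(-x,y)}$. This map takes $\cH$ onto the space of the reflected grating, and $\ell_n\mathcal Jv=\ol{\ell_nv}$. The form of the reflected grating takes the value $q^+[\phi,v]$ on the pair $\mathcal Jv$, $\mathcal J\phi$. Its operator is therefore conjugate to $A(p)^*$ by the antilinear map $\mathcal J$, which transposes $S$.
\end{proof}

\section{Estimates for the quadratic form of the scattering matrix}

Throughout this section $p$ is a fixed real regular point, and the constants may depend on $p$ and on the grating.

\subsection{Coercivity on high orders}
Let $\cF_N$ be the space of finitely supported sequences on $\cL$ that vanish for $|n|\le N$. We always take $N$ so large that $\kappa_n>0$ for $|n|>N$. Introduce the norm
$$
\|h\|_f^2=\|v_h\|^2_{H^1(\Omega^+)}+\|w_h\|^2_{H^1(\Omega^-)}.
$$
Put $s=-1$ in the Dirichlet case and $s=1$ in the Neumann case.

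\begin{proposition}\label{p:coer}
{\rm(i)} There are $N_0$ and $c,C>0$ such that
\begin{equation}\label{coer}
|(Sh,h')|\le C\|h\|_f\|h'\|_f,\qquad s\re(Sh,h)\ge c\|h\|_f^2,\qquad h,h'\in\cF_{N_0}.
\end{equation}

{\rm(ii)} For each $m\in\cL$ there are numbers $\varepsilon_N(m)$, tending to zero as $N\to\infty$, such that
$$
|(Sh)_m|+|(S\delta_m,h)|\le\varepsilon_N(m)\|h\|_f,\qquad h\in\cF_N.
$$

{\rm(iii)} Let $z\in\Omega^-$, and let $\chi\in C^\infty(\T\times\R)$ be equal to $1$ on $\Omega^-$. Then
\begin{equation}\label{comp}
|w_h(z)|\le C_z\|h\|_f,\qquad \|h\|_f\le C_\chi\|\chi w_h\|_{H^1(Z)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be finitely supported and $h'\in\cF_N$. The function $w_{h'}$ contains only orders with real $\kappa_n$, so $q^\pm[\phi,w_{h'}]=\ol{q^\pm[w_{h'},\phi]}$. By \eqref{free}, for any extension $V\in H^1(Z)$ of $v_h$,
$$
(Sh,h')=q^+[v_h,w_{h'}]+q^-[V,w_{h'}].
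$$
In the Dirichlet case take $V=Eu_h-w_h$, which equals $-w_h$ in $\Omega^-$, and note that $q^+[v_h,u_{h'}]=0$ by \eqref{scat}. In the Neumann case \eqref{free} gives $q^+[v_h,\phi]=q^-[w_h,\phi]$ for all $\phi\in H^1(Z)$. Apply this with $\phi=w_{h'}$, and apply the same identity for $h'$ with $\phi=V$. The result is
\begin{equation}\label{energy}
(Sh,h')=\begin{cases}-q^+[v_h,v_{h'}]-q^-[w_h,w_{h'}],&\hbox{if }s=-1,\\[1mm]
\ol{q^+[v_{h'},v_h]}+q^-[w_h,w_{h'}],&\hbox{if }s=1.\end{cases}
\end{equation}
The first inequality in \eqref{coer} follows.

Now let $h_j\in\cF_{N_j}$, $N_j\to\infty$, $\|h_j\|_f=1$. We claim that $(v_{h_j},w_{h_j})$ tends to zero weakly in $H^1(\Omega^+)\times H^1(\Omega^-)$ and strongly in $L_2(\Omega^+)\times L_2(\Omega^-)$. Let $(v,w)$ be a weak limit point. The function $w$ solves \eqref{helm} in the connected set $\Omega^-$, and all its Fourier coefficients vanish in the lower layer. By analyticity, $w=0$.

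In the Dirichlet case each pair $(v_{h_j},-w_{h_j})$ is a single function of norm one in $H^1(Z)$. It follows that $v\in\cH$ and that the sequence is precompact in $L_2$. In the Neumann case $v\in\cH$ trivially, and precompactness holds because $\Omega^\pm$ are Lipschitz. Passing to the limit in \eqref{scat}, we get $A(p)v=0$, so $v=0$. This proves the claim.

By the claim, the $L_2$ terms in \eqref{gar} for $v_h$ and $w_h$ are $o(\|h\|_f^2)$ as $N\to\infty$, uniformly in $h\in\cF_N$. Together with \eqref{energy}, this gives the second inequality in \eqref{coer}. By \eqref{scat} and \eqref{energy}, the quantities $(Sh)_m$ and $\ol{(S\delta_m,h)}$ are values of fixed continuous linear functionals at $(v_h,w_h)$. So the claim also implies (ii).

The first inequality in \eqref{comp} is the interior estimate for equation \eqref{helm}. In the Neumann case the second follows from \eqref{scat} and the invertibility of $A(p)$. In the Dirichlet case $v_h+\chi w_h\in\cH$, and $q^+[v_h+\chi w_h,\phi]=q^+[\chi w_h,\phi]$ for all $\phi\in\cH$. We again use the invertibility of $A(p)$.
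\end{proof}

\subsection{Singularities of multipliers}
A bounded sequence $\gamma$ on $\cL$ defines the distribution
$$
T_\gamma(a)=\sum_{n\in\cL}\gamma_ne^{i\la n,a\ra},\qquad a\in\T.
$$
For $z=(x_0,y_0)\in Z$ consider the open set
$$
O_z=\{a\in\T:\ f^*(x_0-a)<y_0\}.
$$
It consists of the horizontal shifts that bring $z$ above the surface.

\begin{lemma}\label{l:mult}
Let $z\in Z$ and $N\ge N_0$. Let $g^j$ be uniformly bounded sequences on $\cL$ such that
\begin{equation}\label{mult}
|w_{g^jh}(z)|\le C\|h\|_f,\qquad h\in\cF_N,
\end{equation}
with $C$ independent of $j$. Suppose that $l_j\in\cL$, $|l_j|\to\infty$, and $g^j_{n+l_j}\to\gamma_n$ for every $n$. Then $T_\gamma=0$ in $O_z$.
\end{lemma}

\begin{proof}
We may put $g^j_n=0$ for $|n|\le N$. Let $B\subset O_z$ be a small closed ball. The closed set
$$
X=\{z(a,t):a\in B,\ t\ge0\},\qquad z(a,t)=(x_0-a,y_0+t),
$$
does not meet the compact set $\{-b\le y\le f^*(x)\}$. Choose $\chi\in C_0^\infty(\T\times(-\infty,0))$ equal to $1$ on the latter set and with support disjoint from $X$. By \eqref{mult}, \eqref{comp} and the Hahn--Banach theorem, there is a bounded sequence $\psi_j\in H^1(Z)$ such that
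\begin{equation}\label{mom}
g^j_ne_n(z)=(\chi e_n,\psi_j)_{H^1(Z)},\qquad |n|>N.
\end{equation}

Consider the distribution
$$
\Phi(x,y)=\sum_{n\in\cL}\frac{e^{i\la n,x\ra-\kappa_n|y|}}{2\kappa_n}-\sum_{|n|\le N}\frac{e_n(x,y)}{2\kappa_n}.
$$
It is a fundamental solution of \eqref{helm} on $\T\times\R$, and so it is real analytic away from the origin. For $y<0$ it equals $\sum_{|n|>N}e_n/(2\kappa_n)$. Put
$$
\Psi_j(a,t)=\bigl(\chi\,\Phi(\cdot-z(a,t)),\psi_j\bigr)_{H^1(Z)},\qquad a\in B,\ t\ge0.
$$
Since $X$ does not meet the support of $\chi$, these functions are real analytic up to $t=0$. Each of their derivatives is bounded on $B\times[0,1]$ uniformly in $j$.

For $t>-y_0$ we may insert the series for $\Phi$, and \eqref{mom} gives
$$
\Psi_j(a,t)=\sum_{|n|>N}\frac{g^j_n}{2\kappa_n}\,e^{i\la n,a\ra-\kappa_nt}.
$$
Both sides are analytic in $t>0$, so the equality holds for all $t>0$. Differentiating and letting $t\to0$, we find that $T_{g^j}=-2\partial_t\Psi_j(\cdot,0)$ inside $B$. Thus the distributions $T_{g^j}$ are bounded in $C^1$ there, uniformly in $j$.

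Integration by parts now shows that $e^{-i\la l_j,a\ra}T_{g^j}\to0$ in the sense of distributions inside $B$. On the other hand, the same sequence converges to $T_\gamma$ on $\T$.
\end{proof}

\section{Threshold characteristics of the scattering matrix}

\subsection{Passage around thresholds}
A loop around a threshold changes the sign of the corresponding root $\kappa_l$. By \eqref{diff} this perturbs $A$ by an operator of finite rank, and the resolvent identity can be solved explicitly.

\begin{proposition}\label{p:flip}
Let $p$ be regular, $S=S(p)$, and let $L\subset\cL$ be finite. The point $\sigma_Lp$ is regular if and only if $\det S_{LL}\ne0$. In this case
\begin{equation}\label{flip}
S_{mn}(\sigma_Lp)=S_{mn}-S_{mL}S_{LL}^{-1}S_{Ln},\qquad m,n\notin L.
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be finitely supported and vanish on $L$. By \eqref{diff}, the equation $A(\sigma_Lp)u=\sum_nh_n\ell_n^*$ is equivalent to $u=u_{h+\eta}$, where $\eta$ is supported in $L$ and $\eta_l=2\kappa_l\ell_lu$ for $l\in L$. The last condition can be written as $(S(h+\eta))_l=0$, $l\in L$.

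For $h=0$ this identifies $\Ker A(\sigma_Lp)$ with $\Ker S_{LL}$. For $h=\delta_n$ it gives $\eta=-S_{LL}^{-1}S_{Ln}$, and \eqref{flip} follows on applying $\ell_m$ to $u$.
\end{proof}

\begin{lemma}\label{l:far}
Let $p$ be a real regular point, and let $L_N\subset\{n\in I:|n|>N\}$ be finite sets. Then $\sigma_{L_N}p$ is regular for large $N$, and $S_{mn}(\sigma_{L_N}p)\to S_{mn}(p)$ for all $m,n$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Put $L=L_N\cap\cL$. For $N\ge N_0$ the matrix $S_{LL}$ is invertible by \eqref{coer}. The sequence $\eta=S_{LL}^{-1}S_{Ln}\in\cF_N$ satisfies $(S\eta,\eta)=(S\delta_n,\eta)$. By Proposition \ref{p:coer}, $\|\eta\|_f\le c^{-1}\varepsilon_N(n)$. The last term in \eqref{flip} is $(S\eta)_m$, and its modulus does not exceed $c^{-1}\varepsilon_N(m)\varepsilon_N(n)$.
\end{proof}

\subsection{Continuation of identities}
For $d=1$ two thresholds may coincide, and then $\cM$ may be disconnected. The following property is a sufficient substitute for connectedness.

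\begin{lemma}\label{l:conn}
Let $p\in\cM$, and let $\mathcal C$ be a connected component of $\cM$. For every $N$ there is a finite set $L\subset\{n\in I:|n|>N\}$ such that $\sigma_Lp\in\mathcal C$.
\end{lemma}

\begin{proof}
Since $\mathcal U$ is connected, $\sigma_Lp\in\mathcal C$ for some finite $L\subset I$. Continuation along a loop in $\mathcal U$ preserves $\mathcal C$. It changes the signs of those $\kappa_n$ for which $\kappa_n^2$ has an odd winding number.

Let $d\ge2$. Each real sphere $|\xi+l|=k$ contains a point that lies on no other sphere. A small circle around this point in the complex normal line changes the sign of $\kappa_l$ only. Thus all elements can be removed from $L$.

Let $d=1$, and let $l$ be the least element of $L$. A small circle around $\xi=-l-k$ changes the sign of $\kappa_l$, and also that of $\kappa_{l+2k}$ if $l+2k\in I$. No other sign changes. This operation either empties $L$ or increases its least element. As $I$ is locally finite, finitely many steps give $L\subset(N,\infty)$.
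\end{proof}

When two gratings are considered, a point is called regular if it is regular for both.

\begin{proposition}\label{p:cont}
Let one or two gratings be given.

{\rm(i)} The physical point over $\xi$ is regular for almost all $\xi\in\R^d$.

{\rm(ii)} Let $F$ be a polynomial in finitely many entries of the scattering matrices. If $F$ vanishes at the physical points over a set of positive measure, then it vanishes at all real regular points of $\cM$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l:exist}, \ref{l:far} and \ref{l:conn}, each grating has a regular point in every component of $\cM$. By the analytic Fredholm theorem, the irregular points form a proper analytic subset of every component. Recall that a holomorphic function on a ball with real centre is identically zero if its real zeros form a set of positive measure. This gives (i).

By the same fact, $F$ vanishes on a non-empty open subset of some component $\mathcal C$. The regular points of $\mathcal C$ form a connected set, so $F$ vanishes at all of them. Let $p$ be any real regular point. Lemma \ref{l:conn} provides sets $L_N\subset\{|n|>N\}$ with $\sigma_{L_N}p\in\mathcal C$. By Lemma \ref{l:far}, $F(p)=\lim F(\sigma_{L_N}p)=0$.
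\end{proof}

\section{Recovery of the scattering matrix}

\subsection{Minors at a generic point}
We call $\xi\in\R^d$ \emph{generic} for a grating if the physical point over $\xi$ is regular and has the following property: a polynomial with integer coefficients in the entries of $S$ that vanishes at this point vanishes at all real regular points. There are countably many such polynomials, so almost every $\xi$ is generic by Proposition \ref{p:cont}.

In this subsection $f$ is non-constant, $\xi$ is generic, $p$ is the physical point over $\xi$, and $S=S(p)$. By Lemma \ref{l:sym}(i), if a minor of $S$ vanishes, then so do all minors obtained from it by a common shift of the rows and the columns.

\begin{lemma}\label{l:cut}
Let $\rho\in\{0,1\}$ and $J\subset\cL$. If $\operatorname{rank}S_{J,\cL\setminus J}\le\rho$, then one of the sets $J$ and $\cL\setminus J$ has at most $\rho$ elements.
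\end{lemma}

\begin{proof}
The rank condition holds for every translate $J+l$, $l\in\cL$. For $h\in\cF_{N_0}$ put $h^l=\mathbf 1_{J+l}h$. There is a subspace $\cF^l\subset\cF_{N_0}$ of codimension at most $\rho$ on which $S(h-h^l)$ vanishes in $J+l$. For $h\in\cF^l$, by \eqref{coer},
$$
c\|h^l\|_f^2\le|(Sh^l,h^l)|=|(Sh,h^l)|\le C\|h\|_f\|h^l\|_f.
$$
Hence, by \eqref{comp},
\begin{equation}\label{proj}
|w_{h^l}(z)|\le C'_z\|h\|_f,\qquad h\in\cF^l,\quad z\in\Omega^-,
\end{equation}
with $C_z'$ independent of $l$. Write $T=T_\gamma$ for $\gamma=\mathbf 1_J$. By \eqref{noper}, the sets $O_z$, $z\in\Omega^-$, cover $\T\setminus\{0\}$.

Let $\rho=0$. Lemma \ref{l:mult}, applied to the sequences $\mathbf 1_{J+l}$, shows that $T$ is supported at the origin. Then $\mathbf 1_J(n)$ is a bounded polynomial on $\cL$, that is, a constant.

Let $\rho=1$. Fix $z=(x_0,y_0)\in\Omega^-$, and let $\tau$ be so small that $z'=(x_0+\tau,y_0)\in\Omega^-$. Consider the functionals $h\mapsto w_{h^l}(z)$ and $h\mapsto w_{h^l}(z')$ on $\cF_{N_0}$. By \eqref{proj} and the Hahn--Banach theorem, each is the sum of a functional bounded uniformly in $l$ and a functional vanishing on $\cF^l$. Any two functionals of the second kind are linearly dependent. So there are numbers $\alpha_l,\beta_l$ with $|\alpha_l|+|\beta_l|=1$ such that the sequences
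$$
g^l_n=\bigl(\alpha_l+\beta_le^{i\la n,\tau\ra}\bigr)\mathbf 1_J(n-l)
$$
satisfy \eqref{mult} at $z$, uniformly in $l$. Choose $l=l_j\to\infty$ so that $\alpha_l\to\alpha$ and $\beta_le^{i\la l,\tau\ra}\to\beta$. Lemma \ref{l:mult} gives
$$
\alpha T+\beta T(\cdot+\tau)=0\ \hbox{ in }O_z,\qquad|\alpha|+|\beta|=1.
$$
Thus either $T=0$ in $O_z$, or $T(\cdot+\tau)$ is a multiple of $T$ in $O_z$ for all small $\tau$. In the second case we differentiate at $\tau=0$. In both cases $(D-\zeta)T=0$ in $O_z$ for some $\zeta\in\C^d$.

It follows that $T$ is real analytic on the connected set $\T\setminus\{0\}$. The equation $(D-\zeta)T=0$ therefore holds on all of this set with a single $\zeta$. Hence $(D-\zeta)T$ is supported at the origin, and $Q(n)=(n-\zeta)\mathbf 1_J(n)$ is a vector polynomial on $\cL$.

At every point of $\cL$ one of the polynomials $Q(n)$ and $Q(n)-(n-\zeta)$ vanishes. The ring of polynomial functions on $\cL$ has no zero divisors, so one of them vanishes identically. This means that $J\subset\{\zeta\}$ or $\cL\setminus J\subset\{\zeta\}$.
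\end{proof}

\begin{proposition}\label{p:minors}
Let $f$ be non-constant and let $\xi$ be generic. Then the following numbers are non-zero:

{\rm(i)} all finite principal minors of $S$;

{\rm(ii)} all entries of $S$;

{\rm(iii)} the minors $S_{m_1n_1}S_{m_2n_2}-S_{m_1n_2}S_{m_2n_1}$ with four distinct indices.
\end{proposition}

\begin{proof}
If $\det S_{LL}=0$, then $\det S_{L+l,L+l}=0$ for all $l\in\cL$. For large $l$ this contradicts \eqref{coer}. So (i) holds, and all the points $\sigma_Lp$ are regular.

To prove (ii), fix $m$ and put $J=\{l:S_{ml}\ne0\}$. By (i), $m\in J$. Let $n\notin J$ and $l\in J\setminus\{m\}$. The entry $S_{mn}$ vanishes at $p$, and therefore at $\sigma_lp$. By \eqref{flip}, $S_{ml}S_{ln}=0$, so $S_{ln}=0$. Thus $S_{J,\cL\setminus J}=0$, and Lemma \ref{l:cut} gives $J=\cL$.

Suppose that a minor in (iii) is zero. Put
$$
H_{mn}=S_{mn}-\frac{S_{mn_1}S_{m_1n}}{S_{m_1n_1}},\qquad J=\{m_1,m_2\}\cup\{l:H_{m_2l}\ne0\}.
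$$
Then $n_1,n_2\notin J$. We claim that $H_{ln}=0$ for $l\in J$ and $n\notin J$. This is clear if $l\in\{m_1,m_2\}$ or $n=n_1$.

In the remaining case the indices $m_1,m_2,n_1,n,l$ are distinct. Since $H_{m_2n}=0$, the minor with rows $m_1,m_2$ and columns $n_1,n$ vanishes at $p$, and therefore at $\sigma_lp$. By \eqref{flip} and Schur's determinant formula, the minor of $S$ with rows $m_1,m_2,l$ and columns $n_1,n,l$ is zero. This minor equals
$$
S_{m_1n_1}\bigl(H_{m_2n}H_{ll}-H_{m_2l}H_{ln}\bigr)=-S_{m_1n_1}H_{m_2l}H_{ln},
$$
and the claim follows. Hence $\operatorname{rank}S_{J,\cL\setminus J}\le1$. Both $J$ and its complement have at least two elements, contrary to Lemma \ref{l:cut}.
\end{proof}

\subsection{Gratings with equal specular coefficients}
We need the following result of \cite{L}.

\begin{loewy}
Let $M$ and $\wt M$ be square matrices of order at least four over a field, and let all their corresponding principal minors be equal. Suppose that $M$ is irreducible. Suppose also that, for every partition of the indices into sets $J$ and $J'$ with at least two elements each, $M_{JJ'}$ or $M_{J'J}$ has rank at least two. Then $\wt M$ or $\wt M^t$ equals $gMg^{-1}$ for some invertible diagonal matrix $g$.
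\end{loewy}

\begin{theorem}\label{t:S}
Suppose that two gratings satisfy $R_0(\xi)=\wt R_0(\xi)$ on a set of positive measure. Then $\cL=\wt\cL$. If this group is non-trivial, then for almost every $\xi$ one of the matrices $\wt S(\xi)$ and $\wt S(\xi)^t$ has the entries
\begin{equation}\label{gauge}
g_mS_{mn}(\xi)g_n^{-1},\qquad m,n\in\cL,
\end{equation}
where $g_n\ne0$ for all $n$, and $|g_n|=1$ for all evanescent orders.
\end{theorem}

\begin{proof}
By \eqref{RS} and Proposition \ref{p:cont}, $S_{00}=\wt S_{00}$ at all real regular points. Let $\xi$ be generic for both gratings, and let $p$ be the physical point over it.

Suppose that $l\in\cL\setminus\wt\cL$. The map $\sigma_l$ does not affect the second grating. By Propositions \ref{p:flip} and \ref{p:minors}, the point $\sigma_lp$ is regular, and
$$
S_{00}(\sigma_lp)-S_{00}(p)=-S_{0l}S_{l0}/S_{ll}\ne0.
$$
This is a contradiction. By symmetry, $\cL=\wt\cL$.

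Let $\cL\ne\{0\}$. By Lemma \ref{l:sym}(i), $S_{nn}=\wt S_{nn}$ at the regular physical points, for every $n\in\cL$. By Proposition \ref{p:cont} the same is true at all the points $\sigma_Lp$. Formula \eqref{flip} gives
$$
\det S_{L\cup\{n\},L\cup\{n\}}(p)=S_{nn}(\sigma_Lp)\det S_{LL}(p),\qquad n\notin L.
$$
By induction, all corresponding principal minors of $S=S(p)$ and $\wt S=\wt S(p)$ coincide.

Exhaust $\cL$ by increasing finite sets $L\ni0$ with at least four elements. By Proposition \ref{p:minors}, Loewy's theorem applies to each pair $S_{LL}$, $\wt S_{LL}$. One of its two alternatives occurs for infinitely many $L$. Under the normalization $g_0=1$, the numbers $g_n$ are determined by the column with index $0$, so they do not depend on $L$. This proves \eqref{gauge}.

It remains to find $|g_n|$. By Lemma \ref{l:sym}(iii), $\wt S^t$ is also the scattering matrix of a grating, so we may assume that \eqref{gauge} describes $\wt S$. Let $K$ be the set of propagating orders and let $m,n\notin K$. Lemma \ref{l:sym}(ii) and \eqref{flip} give
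$$
\ol{S_{nm}}=S_{mn}-S_{mK}S_{KK}^{-1}S_{Kn},
$$
and the same relation holds for $\wt S$. Substituting \eqref{gauge} into the latter, we obtain
$$
\ol{g_n}\;\ol{S_{nm}}\;\ol{g_m}^{\,-1}=g_m\ol{S_{nm}}\,g_n^{-1}.
$$
Since $S_{nm}\ne0$, we have $|g_m|=|g_n|$. Division of $g$ by this common value completes the proof.
\end{proof}

\section{Determination of the grating}

\subsection{Main result}
We now combine Theorem \ref{t:S} with the estimates of Section 2.

\begin{theorem}\label{t:main}
Let $d\ge1$ and $k>0$. For two gratings with profiles $f$ and $\wt f$ the following statements are equivalent.

{\rm(a)} $R_0(\xi)=\wt R_0(\xi)$ on a subset of positive measure of the ball $|\xi|<k$.

{\rm(b)} The boundary conditions coincide, and there are $a\in\R^d$ and $\epsilon\in\{1,-1\}$ such that $\wt f(x)=f(\epsilon x+a)$ almost everywhere.
\end{theorem}

\begin{proof}
Statement (b) implies (a) by Lemma \ref{l:sym}(iii) and \eqref{RS}.

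Assume (a). By Theorem \ref{t:S}, $\cL=\wt\cL$. If this group is trivial, the profiles are constant and $R_0=se^{2\kappa_0f}$. This formula determines both $s$ and $f$.

Otherwise fix $\xi$ as in Theorem \ref{t:S}. Replacing $\wt f(x)$ by $\wt f(-x)$ if necessary, we have $\wt S_{mn}=g_mS_{mn}g_n^{-1}$. Take $N$ so large that \eqref{coer} holds on $\cF_N$ for both gratings. Since $|g_n|=1$ for $|n|>N$,
$$
(\wt S(gh),gh)=(Sh,h),\qquad h\in\cF_N.
$$
By \eqref{coer}, it follows that $s=\wt s$ and $\|gh\|_{\wt f}\le C\|h\|_f$. The incident fields do not depend on the grating. So the first inequality in \eqref{comp}, applied to the second grating, gives
$$
|w_{gh}(z)|\le C_z\|h\|_f,\qquad h\in\cF_N,\quad z\in\wt\Omega^-.
$$

By the diagonal process choose $l_j\to\infty$ in $\cL$ such that $g_{n+l_j}\to\gamma_n$ for all $n$. Then $|\gamma_n|=1$, so the support of $T_\gamma$ contains some point $a$. By Lemma \ref{l:mult}, $a\notin O_z$ for every $z\in\wt\Omega^-$. In other words, $f^*(x-a)\ge y$ whenever $-b<y<\wt f_*(x)$. Therefore
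\begin{equation}\label{order}
f(x-a)\ge\wt f(x)\quad\hbox{almost everywhere}.
\end{equation}
Interchanging the gratings and replacing $g$ by $g^{-1}$, we get $\wt f(x-a')\ge f(x)$ almost everywhere for some $a'$. Hence $f$ and $\wt f$ have the same mean value, and \eqref{order} is an equality.
\end{proof}

\begin{theorem}\label{t:all}
Suppose that two gratings have the same coefficients $R_n(\xi)$ for all propagating orders and almost all $|\xi|<k$. If the vectors $n\in\cL$ with $|n|<2k$ generate $\cL$, then the gratings coincide.
\end{theorem}

\begin{proof}
By Theorem \ref{t:main}, the boundary conditions coincide, $\cL=\wt\cL$, and we may assume that $\cL\ne\{0\}$. Let $\mathcal K$ be the set of $n\in\cL$ such that $S_{n0}=\wt S_{n0}$ at all real regular points. An order $n$ with $|n|<2k$ propagates for a non-empty open set of incident directions. By Proposition \ref{p:cont} it belongs to $\mathcal K$.

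Let $m,l\in\mathcal K$, where $l\ne0$ and $l\ne m$. Compare the entries $S_{m0}$ and $\wt S_{m0}$ at a generic physical point $p$ and at $\sigma_lp$. By \eqref{flip},
$$
S_{ml}S_{l0}/S_{ll}=\wt S_{ml}\wt S_{l0}/\wt S_{ll}.
$$
Here $S_{ll}=\wt S_{ll}$ and $S_{l0}=\wt S_{l0}\ne0$, so $S_{ml}=\wt S_{ml}$. By Lemma \ref{l:sym}(i) and Proposition \ref{p:cont}, $m-l\in\mathcal K$.

Thus $\mathcal K$ is a group, and $\mathcal K=\cL$. Consequently $S=\wt S$ at physical points. The preceding proof applies with $g=\gamma=1$, and then $a=0$.
\end{proof}

\subsection{Concluding remarks}

1. For $d=1$ the two theorems describe completely what the far field at one frequency determines. If the least period exceeds half the wavelength, the grating is determined uniquely. Otherwise it is determined exactly up to the substitutions \eqref{main}. By analyticity, in Theorem \ref{t:main} it is enough for $d=1$ to know $R_0$ on a sequence of distinct directions that converges to a point $|\xi|<k$ which is off the thresholds and regular for both gratings.

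2. The proof uses analytic continuation and gives no stability estimate. In particular, it does not assert that subwavelength details can be resolved from noisy data.

3. The phase of $R_0$ cannot be discarded in Theorem \ref{t:main}, because $|R_0|=1$ when only one order propagates. We do not treat intensity data with several propagating orders, penetrable gratings, or the Maxwell system on doubly periodic surfaces. In the last case the threshold terms have rank two, and Section 4 would need a block version.

\end{document}
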